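\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\def\Proof{\noindent{\it Proof -- }}
\def\tH{\tilde H}
\def\q{{\bf q}}
\def\t{{\bf t}}
\def\KK{{\mathcal K}}
\def\AA{{\mathcal A}}
\def\arm{{\rm arm}}
\def\leg{{\rm leg}}
\def\coarm{{\rm coarm}}
\def\Des{{\rm Des}}
\def\Inv{{\rm Inv}}
\def\inv{{\rm inv}}
\def\Tr{{\rm Tr}\,}
\def\LLT{{\rm LLT}}

\title{Macdonald polynomials with matrix parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the modified Macdonald polynomials are specializations of a Schur
positive family depending on two matrices of parameters, which are exchanged
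by conjugation of partitions. For two sequences of parameters, the Kostka
determinant is a product of linear factors if and only if the degree is at
most $5$. In every degree, it still factorizes when initial segments of the
sequences are geometric, with a sharp bound on their total length. When one
matrix is geometric, the polynomials are equivariant traces of Yang-Baxter
elements of Hecke algebras, as predicted by Novelli and Thibon.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The noncommutative analogues of Macdonald polynomials \cite{BZ,HLT} accept
many more parameters than $q$ and $t$. Lascoux, Novelli and Thibon \cite{LNT}
introduced two whole matrices of them while keeping the main properties, in
particular the factorization of the Kostka determinant. They suggested that
the ordinary Macdonald polynomials might have a similar extension. Their
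evidence was a set of unpublished $(\q,\t)$-Kostka matrices, which stop at
$n=5$.

Later progress concerns one of the two parameters at a time. In the formula of
Haglund, Haiman and Loehr \cite{HHL}, the powers of $t$ can be replaced by
arbitrary weights (see, \emph{e.g.}, \cite{KLO}). Novelli and Thibon \cite{NT}
studied the resulting multi-$t$ polynomials. They observed that for rectangular
shapes these seem to reduce at $q=0$ to the multi-$t$ Hall-Littlewood functions
of \cite{LLT95}. They conjectured that the rectangular ones, and also all
ordinary Macdonald polynomials, are traces of Yang-Baxter elements.

This article treats both parameters at once, in all degrees. There is a Schur
positive family with two matrices of parameters, which has the symmetries of
Macdonald polynomials, extends both one-sided families, and reduces for hooks
to commutative images of the functions of \cite{LNT} (Theorem~\ref{th:two}).
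For two sequences $(q_i)$ and $(t_i)$, the Kostka determinant of \emph{any}
such extension is a product of linear factors if and only if $n\le5$. For every
$n$, it factorizes as soon as $q_i=q^i$ for $i\le a$ and $t_i=t^i$ for $i\le b$,
where $a,b\ge1$ and $a+b\ge n-3$, and this bound is sharp
(Theorem~\ref{th:det}). Thus positivity, symmetry and factorization coexist in
every degree $n\ge4$ with at least $n+2$ free parameters, but not with two
generic sequences beyond $n=5$.

Before that, we develop the one-sided theory. We prove the observation of
Novelli and Thibon at $q=0$, and express the polynomial of any shape, with a
whole matrix of free parameters, as the trace of one Yang-Baxter element
(Theorem~\ref{th:YB}).

Two limits should be stated. The family of Theorem~\ref{th:two} is obtained by
a matching argument which is not canonical, and gives no combinatorial rule for
the Kostka coefficients. Also, \cite{LNT} gives no list of requirements for the
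extension, and Definition~\ref{def:fam} is our own formulation. The unpublished
matrices have not been compared with ours.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations}

We follow \cite{Mac,HHL}. Diagrams are drawn in the French way, and $(a|b)$ is
the hook $(a+1,1^b)$. The cells of $\mu\vdash n$ are numbered $1,\dots,n$, row
by row from the top, and from left to right. Let $\mu^+$ be the set of cells
outside the bottom row, and $d(u)$ the cell below $u\in\mu^+$. A cell
$u\in\mu^+$ \emph{attacks} the cells $v$ such that $u<v<d(u)$. A cell of the
bottom row attacks all the following ones.

The modified Macdonald polynomials $\tH_\mu(q,t)$ have these classical
properties \cite[Ch.~VI]{Mac}.
\begin{itemize}
\item[(M1)] $\tH_\mu(q,t)=\tH_{\mu'}(t,q)$.
\item[(M2)] The coefficient of $s_{(n-k,1^k)}$ in $\tH_\mu(q,t)$ is the
elementary function $e_k$ of the monomials $q^{j-1}t^{i-1}$, for the cells
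$(i,j)\ne(1,1)$ of $\mu$.
\item[(M3)] $h_1\tH_\mu(q,t)$ is a combination of the $\tH_\nu(q,t)$ with
$\nu\supset\mu$.
\end{itemize}

For $Z=(z_1,\dots,z_{n-1})$, the commutative image of the factorized element of
\cite{LNT} is
\begin{equation}
K(Z)=\sum_{w}x^w\prod_{w_i>w_{i+1}}z_i ,
\end{equation}
the sum being over words of length $n$. It is affine in each $z_i$ and
invariant under reversal of $Z$. Its coefficient on $s_{(n-k,1^k)}$ is
$e_k(Z)$. Moreover $K(0^{n-1})=h_n$, and
\begin{equation}\label{eq:cut}
K(Y,z,Z)=z\,K(Y)K(Z)+(1-z)K(Y,0,Z).
\end{equation}

Finally, $p$ denotes the partition function, and in degree $n$ we set
\begin{equation}
e(i)=\sum_{k\ge1}p(n-ki),\qquad
\Delta_n(\q,\t)=\prod_{i,j\ge1}(q_i-t_j)^{e(i+j)} .
\end{equation}
The partitions of $n$ contain altogether $e(i+j+1)$ cells of arm $i$ and leg
$j$ \cite{Bes,BM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
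\section{One matrix of parameters}

\subsection{Definition}

Let $T=(t_{ij})$ be an infinite matrix of indeterminates. For $u\in\mu^+$ in
column $j$, put $t_u=t_{\leg(u)+1,j}$ and $w_u=t_uq^{-\arm(u)}$. For a filling
$\sigma$ of $\mu$ by positive integers, let $\Des(\sigma)$ be the set of
$u\in\mu^+$ with $\sigma(u)>\sigma(d(u))$. Let $\Inv(\sigma)$ be the number of
pairs $(u,v)$ such that $u$ attacks $v$ and $\sigma(u)>\sigma(v)$. Define
\begin{equation}\label{eq:def}
\tH_\mu(q,T)=\sum_\sigma q^{\Inv(\sigma)}\,x^\sigma\prod_{u\in\Des(\sigma)}w_u .
\end{equation}
For $t_{ij}=t^i$, this is $\tH_\mu(q,t)$ \cite{HHL}. For $t_{ij}=t_i$, it is the
multi-$t$ polynomial of \cite{NT}, denoted here by $\tH_\mu(q,\t)$.

By \cite[\S\S2--3]{HHL}, the coefficient of each monomial in $T$ is a polynomial
in $q$, equal up to a power of $q$ to an LLT polynomial. These are Schur
positive by the theorem of Grojnowski and Haiman \cite{GH}. Hence the Schur
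coefficients of $\tH_\mu(q,T)$ lie in ${\mathbb N}[q,T]$, which includes the
positivity conjecture of \cite{NT}.

We shall use the superization of \cite[\S4]{HHL}, which holds separately for
each descent set. The value of \eqref{eq:def} on $X-Y$ is the same sum over
fillings by letters $i$ of weight $x_i$ and $\bar\imath$ of weight $-y_i$. Any
total order may be chosen, and $\bar\imath>\bar\imath$ is counted as true. In
particular, $\omega$ replaces $>$ by $\ge$. Reversing the order of the letters
then complements inversions and descents, so that
\begin{equation}\label{eq:dual}
\omega\tH_\mu(q,T)=q^{n(\mu')}\Big(\prod_{u\in\mu^+}t_u\Big)\,
\tH_\mu\big(q^{-1},(t_{ij}^{-1})\big).
\end{equation}

\subsection{Triangularity}

A filling is \emph{proper} if $\sigma(u)\neq\sigma(v)$ whenever $u$ attacks $v$.
For two letters $\alpha,\beta$, put
\begin{equation}
f(\alpha,\beta;z)=\begin{cases}
q-z&\text{if }\alpha=\beta,\\
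(q-1)z&\text{if }\alpha>\beta,\\
q-1&\text{if }\alpha<\beta.\end{cases}
\end{equation}
The next formula and its proof come from \cite{HHL,HW,NT}.

\begin{lemma}\label{lem:proper}
We have
\begin{equation}\label{eq:proper}
\tH_\mu(q,T)[(q-1)X]=(q-1)^{\mu_1}\sum_{\sigma\ {\rm proper}}
q^{\Inv(\sigma)}x^\sigma\prod_{u\in\mu^+}f\big(\sigma(u),\sigma(d(u));w_u\big).
\end{equation}
\end{lemma}

\Proof For $S\subseteq\mu^+$, let $G_S$ be the graph of attacking pairs together
with the edges $\{u,d(u)\}$, $u\in S$. It is a Dyck graph: each $u$ is joined to
$u+1,\dots,m(u)$, with $m$ nondecreasing. For such a graph, let
$\LLT_G=\sum_\sigma q^{\inv_G(\sigma)}x^\sigma$, where $\inv_G$ counts the edges
$u<v$ with $\sigma(u)>\sigma(v)$. By \cite[\S3]{CM}, $\LLT_G[(q-1)X]$ is
$(q-1)^n$ times the same sum restricted to proper colorings. Since
$(q-1)w^\epsilon=(q-w)+(w-1)q^\epsilon$ for $\epsilon=0,1$,
\[
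\tH_\mu(q,T)=(q-1)^{\mu_1-n}\sum_S\ \prod_{u\in S}(w_u-1)
\prod_{u\in\mu^+\setminus S}(q-w_u)\ \LLT_{G_S}.
\]
Transform each term, and sum over $S$ for fixed $\sigma$. \qed

\begin{proposition}\label{prop:tri}
The function \eqref{eq:proper} is a combination of the $m_\nu$ with
$\nu\le\mu'$, and the coefficient of $m_{\mu'}$ is
\begin{equation}\label{eq:lead}
\prod_{r\ge1}\ \prod_{i=1}^{\mu_r-\mu_{r+1}}(q^i-1)\ 
\prod_{u\in\mu^+}\big(q^{\arm(d(u))+1}-t_u\big).
\end{equation}
\end{proposition}

\Proof The entries of each row of a proper filling are distinct. This gives the
support, and shows that for the content $\mu'$, row $r$ is a permutation of
$1,\dots,\mu_r$.

Fix a row $\alpha_1\dots\alpha_k$, and sum over the row $\beta_1\dots\beta_m$
below it. We count the inversions inside $\beta$ and those between the two
rows. Choose $\beta_1,\beta_2,\dots$ in this order. For $j\le k$, the letter
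$\beta_j$ must avoid $\beta_1,\dots,\beta_{j-1}$ and
$\alpha_{j+1},\dots,\alpha_k$. This leaves $m-k+1$ choices, one of which is
$\alpha_j$. Each of $\alpha_{j+1},\dots,\alpha_k$ also occurs to the right of
$\beta_j$, and so makes exactly one inversion with it. Let $u$ be the cell of
$\alpha_j$, and let $i$ of the choices be smaller than $\alpha_j$. The sum over
$\beta_j$ is
\[
q^{k-j}\big((q^i-1)w_u+q^i(q-w_u)+q^{m-k+1}-q^{i+1}\big)=q^{m-j+1}-t_u .
\]
The last $m-k$ letters contribute $[m-k]_q!$. The result does not depend on
$\alpha$, so we can sum over the rows successively from the bottom. \qed

By comparison with the case $t_{ij}=t^i$, it follows that
\begin{equation}\label{eq:exp}
\tH_\mu(q,T)=\sum_{\nu\ge\mu}c_{\mu\nu}\tH_\nu(q,t),\qquad
c_{\mu\mu}=\prod_{u\in\mu^+}
\frac{q^{\arm(d(u))+1}-t_u}{q^{\arm(d(u))+1}-t^{\leg(u)+1}} .
\end{equation}

\begin{corollary}\label{cor:det}
The determinant of the Schur coefficients of the $\tH_\mu(q,\t)$, $\mu\vdash n$,
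is $\pm\Delta_n(\q,\t)$ with $q_i=q^i$.
\end{corollary}

\Proof The map $X\mapsto(q-1)X$ is diagonal on power sums, and its determinant
is $\prod_i(q^i-1)^{e(i)}$. This is also the product over $\mu$ of the first
factors of \eqref{eq:lead}. The other factors are the
$q^{\arm(v)+1}-t_{\leg(v)}$, for the cells $v$ of nonzero leg. \qed

The support in \eqref{eq:exp} shrinks when the first parameters are geometric.

\begin{lemma}\label{lem:ideal}
Assume that $t_i=t^i$ for $i\le b$, and that $\ell(\mu)>b$. Then
$\tH_\mu(q,\t)$ is a combination of the $\tH_\nu(q,t)$ with $\ell(\nu)>b$.
\end{lemma}

\Proof By (M1) and Proposition~\ref{prop:tri}, on the alphabet
$(t-1)(x_1+\dots+x_b)$ the $\tH_\nu(q,t)$ vanish for $\ell(\nu)>b$, and the other
ones are linearly independent. So we must show that $\tH_\mu(q,\t)$ vanishes on
this alphabet. We apply the second involution of \cite[\S5]{HHL} to the top of
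the diagram.

Use the letters $1<\dots<b<\bar b<\dots<\bar1$, where $i$ has weight $tx_i$ and
$\bar\imath$ has weight $-x_i$. Number the $b+1$ highest rows by $1,\dots,b+1$,
going up. Let $\alpha$ be the smallest absolute value occurring in a row of
number greater than $\alpha$. It exists, because of row $b+1$. Let $u$ be the
first cell with entry $\alpha$ or $\bar\alpha$. By minimality, all entries in
the row of $u$ and in the adjacent rows have absolute value at least $\alpha$.

Changing $\sigma(u)$ from $\alpha$ to $\bar\alpha$ therefore creates a descent
at $u$ and an inversion with each cell attacked by $u$. It destroys the descent
at the cell $u'$ above $u$, if any, and the inversion with each cell attacking
$u$. The first change multiplies the weight by $t_uq^{\coarm(u)}$. The second
divides it by $t_{u'}q^{\coarm(u)}$, where $t_{u'}=1$ if there is no $u'$. Since
$\leg(u)<b$, we have $t_u/t_{u'}=t$, and the two fillings cancel. \qed

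\subsection{Hooks and almost hooks}

\begin{lemma}\label{lem:hook}
(i) $\tH_{(a|b)}(q,\t)=K(q,q^2,\dots,q^a,t_b,\dots,t_1)$.

(ii) Let $\mu=(a+1,2,1^b)$ with $a,b\ge1$. There is a function $\Gamma$,
independent of $t_{b+1}$, such that
\begin{equation}
\tH_\mu(q,\t)=K(q,\dots,q^a,qt_1,t_{b+1},t_b,\dots,t_1)+(t_{b+1}-q)\,\Gamma .
\end{equation}
\end{lemma}

\Proof (i) Read a filling as a word $w_1\dots w_n$. A descent at $i\le b$ has
weight $t_i$, and $\Inv$ is the number of inversions of $w_{b+1}\dots w_n$.
Foata's bijection \cite{Foa} on words preserves the content and the last
letter, and takes the major index to the number of inversions. Applied from
right to left with the order of the letters reversed, it shows that these
inversions can be traded for a weight $q^{n-i}$ on each descent at $i>b$.

(ii) Both $\tH_\mu$ and $K$ are affine in $t_{b+1}$, so it suffices to compare
them at $t_{b+1}=q$. Then $w_u=1$ for the first cell of the second row. Let
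$\alpha$ be the last entry of this row, and $\beta_1,\beta_2$ the first two
entries of the bottom row. The weight of the filling contains the factor
\[
q^{[\alpha>\beta_1]}\,t_1^{[\alpha>\beta_2]}\,q^{[\beta_1>\beta_2]} ,
\]
and the other factors are symmetric in $\beta_1,\beta_2$. After summing over the
orderings of $\{\beta_1,\beta_2\}$, this factor can be replaced by
$(qt_1)^{[\alpha>\beta_1]}q^{[\beta_1>\beta_2]}$. Indeed, they agree unless
exactly one $\beta_i$ is smaller than $\alpha$, in which case both sums are
$q+qt_1$. We obtain the polynomial of the hook $(a|b+2)$ with parameters
$t_1,\dots,t_b,q,qt_1$, and (i) applies. \qed

The exchange in (ii) is a case of the column exchange rule of \cite{KLO}.

\subsection{The Hall-Littlewood specialization}\label{sec:HL}

At $q=0$, exactly one filling survives for each choice of the multisets of
entries of the rows, and its weight is $\prod_{u\in\Des(\sigma)}t_u$
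\cite[\S7]{HHL}. Its bottom row is nondecreasing. Each further row is filled
from left to right. A cell receives the smallest unused letter greater than the
entry below it, or the smallest unused letter if there is no such letter.

\begin{lemma}\label{lem:match}
If a row of this filling lies on the bottom row, or on a row of the same
length, its number of descents is the maximal number $j$ of disjoint pairs
$\alpha>\beta$, with $\alpha$ in the upper row and $\beta$ in the lower one.
This $j$ is the length of the second row of the Schensted shape of the sorted
upper row followed by the sorted lower row.
\end{lemma}

\Proof If the lower row is the bottom one, a maximal matching can be chosen to
use its smallest entries. So we may assume equal lengths. Let $\beta$ be the
first entry of the lower row. If some letter exceeds $\beta$, a maximal matching
can be modified so as to pair $\beta$ with the smallest such letter. Otherwise,
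a maximal matching can be chosen to avoid $\beta$ and the smallest upper letter.
The first claim follows by induction. The second one follows from the theorems
of Schensted and K\"onig, since the nondecreasing subwords are the sets
containing no such pair. \qed

This number is the energy function of \cite{NY}. For a semistandard tableau
$\tau$ of weight $(m^h)$, let $d_i(\tau)$ be the number of letters $i$ left free
by the usual bracketing of $i$ and $i+1$. The multi-$t$ Kostka-Foulkes
polynomials of \cite{LLT95} count these tableaux by $\prod t_i^{d_i(\tau)}$. The
coincidence observed in \cite{NT} is the following statement.

\begin{proposition}
We have
\begin{equation}
\tH_{(m^h)}(0,\t)=\sum_\tau\ \prod_{i=1}^{h-1}t_i^{\,m-d_i(\tau)}\ 
s_{{\rm shape}(\tau)} .
\end{equation}
\end{proposition}

\Proof Apply the RSK correspondence to the sorted rows, read from the top, and
let $\tau$ be the recording tableau. Its restriction to the letters $i,i+1$
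rectifies to the recording tableau of the corresponding two rows, and has
rectified shape $(m+d_i(\tau),m-d_i(\tau))$. Now use Lemma~\ref{lem:match}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Traces of Yang-Baxter elements}

\subsection{The Hecke algebra}

Let $g_1,\dots,g_{n-1}$ be the generators of the Hecke algebra $H_n(q)$, with
$(g_i-q)(g_i+1)=0$. It acts on words of length $n$, the generator $g_i$ acting
on positions $i,i+1$ by
\begin{equation}
\alpha\alpha\mapsto q\,\alpha\alpha,\qquad
\beta\alpha\mapsto\alpha\beta,\qquad
\alpha\beta\mapsto q\,\beta\alpha+(q-1)\alpha\beta\qquad(\alpha<\beta).
\end{equation}
By Schur-Weyl duality \cite{Ram}, the \emph{equivariant trace}
$\Tr y=\sum_\lambda\chi^\lambda(y)s_\lambda$ is the sum over all words $\sigma$
of $x^\sigma$ times the coefficient of $\sigma$ in $y\sigma$.

Put $R_i(z)=(1-z)g_i+(q-1)z$. Consider $n$ strands carrying parameters
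$v=(v_1,\dots,v_n)$, and a sequence of crossings in which no two strands cross
twice. When the strands in positions $i,i+1$ cross, carrying $v'$ and $v''$
respectively, apply the operator $R_i(v'/v'')$. By the Yang-Baxter equation, the
product depends only on $v$ and on the resulting permutation $\pi$. This is the
\emph{Yang-Baxter element} $Y_\pi(v)$, normalized so as to be a Laurent
polynomial in $v$ (cf.\ \cite{LLT97}).

Let $\AA_m=\sum_{\pi\in{\mathfrak S}_m}(-1)^{\ell(\pi)}
q^{\binom m2-\ell(\pi)}g_\pi$ be the antisymmetrizer. The Yang-Baxter element
which reverses $m$ strands carrying $(q^{m-1}z,\dots,qz,z)$ is
\begin{equation}\label{eq:anti}
c_m\AA_m,\qquad c_m=\prod_{1\le i<j\le m}(q^{j-i}-1).
\end{equation}
Indeed, it is right divisible by each $R_i(q)=(q-1)(q-g_i)$, hence proportional
to $\AA_m$, and the factor is read on the longest term.

For a set $S$ of $m$ letters, let $\omega_S=\sum(-q)^{\inv(w)}w$, summed over the
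arrangements $w$ of $S$. Then $\AA_mw=(-1)^{\inv(w)}\omega_S$, and $\AA_m$ kills
the words with a repeated letter. Sorting by the last letter gives
\begin{equation}\label{eq:last}
\omega_S=\sum_{\beta\in S}(-q)^{\#\{\gamma\in S\,:\,\gamma>\beta\}}\ 
\omega_{S\setminus\beta}\,\beta .
\end{equation}

The next lemma is an instance of the fusion of $R$-matrices.

\begin{lemma}\label{lem:cross}
Let $|S|=k$, $\beta\in S$, and $S'=S\setminus\beta$. The part ending with
$\beta$ of the vector
$R_k(z)R_{k-1}(qz)\cdots R_1(q^{k-1}z)\,(\alpha\,\omega_S)$ is zero if
$\alpha\in S'$. Otherwise it is
\begin{equation}
\prod_{i=1}^{k-1}(q^iz-1)\cdot
(-1)^{\#\{\gamma\in S'\,:\,\gamma<\alpha\}}
(-q)^{\#\{\gamma\in S'\,:\,\gamma>\beta\}}
f(\alpha,\beta;z)\ \omega_{S'\cup\alpha}\,\beta .
\end{equation}
\end{lemma}

\Proof Put $\rho_j=g_j\cdots g_1$ and
$\Sigma_k=\sum_{j=0}^{k-1}(-1)^jq^{k-1-j}\rho_j$. Then
$\Sigma_{k+1}=q\Sigma_k+(-1)^k\rho_k$. Let
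\[
M_k(z)=(q-1)z\,\Sigma_k+(-1)^{k-1}(1-z)\rho_k
=(q-z)\Sigma_k-(1-z)\Sigma_{k+1},
\]
so that $M_1(z)=R_1(z)$. If $g_{k+1}y=-y$, then
$R_{k+1}(z)\Sigma_ky=(qz-1)\Sigma_ky$, because $g_{k+1}$ commutes with
$\Sigma_k$. The first expression of $M_k$ then gives
\[
R_{k+1}(z)M_k(qz)\,y=(qz-1)M_{k+1}(z)\,y .
\]
By induction, our vector is
$\prod_{i<k}(q^iz-1)\,M_k(z)(\alpha\,\omega_S)$.

Now $\AA_k$ is $\Sigma_k$ times the antisymmetrizer of the positions
$2,\dots,k$. Hence, for $|U|=k-1$, the vector $\Sigma_k(\alpha\,\omega_U)$ is
$(-1)^{\#\{\gamma\in U:\gamma<\alpha\}}\omega_{U\cup\alpha}$, or zero if
$\alpha\in U$. Use this and \eqref{eq:last} in the second expression of $M_k$.
We get the stated sign and power of $q$, multiplied by
$(q-z)-[\alpha\ne\beta](1-z)q^{[\alpha>\beta]}=f(\alpha,\beta;z)$. \qed

\subsection{The trace formula}

Let $\mu\vdash n$ and $m=\mu_1$. The strand in position $u$ carries
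\begin{equation}
v_u=t_u\,q^{\coarm(u)}\quad(u\in\mu^+),\qquad
v_u=q^{\arm(u)}\quad(u\notin\mu^+).
\end{equation}
For $t_{ij}=t^i$, these are the monomials $q^{j-1}t^{i-1}$ of the cells of
$\mu$, in some order. Define a permutation $\pi_\mu$ as follows. First reverse
the last $m$ strands. Then, for $u=n-m,\dots,2,1$, move the strand in position
$u$ to position $d(u)$.

\begin{theorem}\label{th:YB}
For every partition $\mu$,
\begin{equation}
\Tr Y_{\pi_\mu}(v)=\frac{c_m}{(q-1)^m}
\prod_{u\in\mu^+}\ \prod_{i=1}^{d(u)-u-1}(q^iw_u-1)\cdot
\tH_\mu(q,T)[(q-1)X].
\end{equation}
In particular, for $t_{ij}=t^i$, this trace is proportional to Macdonald's
$J_{\mu'}(X;t,q^{-1})$.
\end{theorem}

\Proof After the reversal, the last $m$ strands carry $1,q,\dots,q^{m-1}$. If
$u$ lies in a row of length $k$, its strand crosses exactly those carrying
$1,\dots,q^{k-1}$, in this order. Since $v_u=q^{k-1}w_u$, the corresponding
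operator is the one of Lemma~\ref{lem:cross}, with $z=w_u$, acting on the
positions $u,\dots,d(u)$.

Fix a word $\sigma$, regarded as a filling, and apply the factors to it in turn.
As soon as a position $u'$ is no longer touched by the remaining factors, we
\emph{release} it, that is, we keep only the terms having $\sigma(u')$ there.
We claim that the positions which have been touched but not released always
hold a multiple of $\omega_S$, where $S$ is the set of entries of $\sigma$ in
these positions. The vector vanishes if these entries are not distinct.

This is true after \eqref{eq:anti} has been applied to the bottom row. The step
$u$ touches $u$ and releases $d(u)$, and Lemma~\ref{lem:cross} shows that it
preserves the claim. When a row has been completed, we release from right to
left its cells with no cell above, and \eqref{eq:last} preserves the claim
again.

So only proper fillings contribute. When a cell is first touched, we get a sign
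$-1$ for each cell which it attacks and which has a smaller entry. When it is
released, we get a factor $-q$ for each cell which attacks it and has a larger
entry. The product of these factors is $q^{\Inv(\sigma)}$. The other factors are
$c_m$, the $q^iw_u-1$, and the $f(\sigma(u),\sigma(d(u));w_u)$. Compare with
Lemma~\ref{lem:proper}. The last assertion follows from (M1) and the definition
of $\tH_{\mu'}$. \qed

For example, for $\mu=(2,1)$ we have $v=(t,q,1)$, and
\begin{equation}
\Tr R_1(t)R_2(q)=(q-1)(q^2-t)s_{21}+(q^2-1)(qt-1)s_{111}.
\end{equation}

\subsection{Rectangular shapes}

The conjecture of \cite{NT} for rectangles is based on the intertwiner which
permutes cyclically a tensor product of evaluation modules. Let $\mu=(m^h)$, and
cut the strands into $h$ blocks of size $m$. Let $\zeta$ reverse each block and
then bring the last block to the front. Let $v'$ be the concatenation of the
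sequences $(q^{m-1}z,\dots,qz,z)$ for $z=t_1,\dots,t_{h-1},1$. Then $Y_\zeta(v')$
is this intertwiner for the $m$-th exterior powers.

\begin{corollary}
The trace $\Tr Y_\zeta(v')$ is $(c_m[m]_q!)^{h-1}$ times the trace of
Theorem~\ref{th:YB} for $t_{ij}=t_i$. It is thus proportional to
$\tH_{(m^h)}(q,\t)[(q-1)X]$.
\end{corollary}

\Proof Let $Y=Y_{\pi_\mu}(v)$, and let $E_i$ be the idempotent $\AA_m/[m]_q!$ of
the $i$-th block. By \eqref{eq:anti},
$Y_\zeta(v')=(c_m[m]_q!)^{h-1}YE_1\cdots E_{h-1}$. The reversal of a block can be
performed last instead of first. Hence $Y=E_1Y$, and $YE_i=E_{i+1}YE_i$ for
$i<h$. By cyclicity of the trace,
\[
\Tr Y=\Tr YE_1=\Tr YE_1E_2=\dots=\Tr YE_1\cdots E_{h-1}. \qed
\]

\begin{note}{\rm
The automorphism $g_i\mapsto q-1-g_i$ sends $R_i(z)$ to $zR_i(1/z)$, and acts on
traces by $\omega$. So inverting the parameters gives the version with symmetric
powers. For other shapes than rectangles, the permutation $\pi_\mu$ was chosen
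for the proof, and we do not claim that it is literally that of \cite{NT}.
Different integrable formulas for $\tH_\mu(q,t)$ are given in \cite{GW}.}
\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two matrices of parameters}

Let $Q=(q_{ij})$ be a second matrix. The variables \emph{of $\mu$} are the
$q_{ij}$ with $j<\mu_i$ and the $t_{ij}$ with $i<\mu'_j$. Let $P_\mu$ be their
product.

\begin{theorem}\label{th:two}
There are symmetric functions $\tH_\mu(Q,T)$ with the following properties.
\begin{enumerate}
\item[(i)] Each Schur coefficient is a sum of squarefree monomials in the
variables of $\mu$.
\item[(ii)] For $q_{ij}=q^j$, $\tH_\mu(Q,T)$ reduces to $\tH_\mu(q,T)$. For
$t_{ij}=t^i$, it reduces to $\tH_{\mu'}(t,{}^tQ)$.
\item[(iii)] $\tH_{\mu'}(Q,T)=\tH_\mu({}^tT,{}^tQ)$.
\item[(iv)] $\omega\tH_\mu(Q,T)=P_\mu\,
\tH_\mu\big((q_{ij}^{-1}),(t_{ij}^{-1})\big)$.
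\item[(v)] $\tH_{(a|b)}(Q,T)=K(q_{11},\dots,q_{1a},t_{b1},\dots,t_{11})$.
\end{enumerate}
\end{theorem}

\Proof For hooks, take (v) as the definition. Property (ii) is
Lemma~\ref{lem:hook}(i), and the other ones are standard properties of ribbons.

For the other shapes, fix a total order on the $t_{ij}$ and the transposed order
on the $q_{ij}$, and compare monomials lexicographically. Give $t_{ij}$ the
degree $i$ and $q_{ij}$ the degree $j$. Let $N$ be the coefficient of
$q^rt^{r'}s_\lambda$ in $\tH_\mu(q,t)$. By Schur positivity, the part of degree
$r'$ of the coefficient of $q^rs_\lambda$ in $\tH_\mu(q,T)$ is a sum of $N$
squarefree monomials $\tau_1\le\dots\le\tau_N$. By (M1), the part of degree $r$
of the coefficient of $t^{r'}s_\lambda$ in $\tH_{\mu'}(t,{}^tQ)$ is also a sum of
$N$ squarefree monomials $\kappa_1\le\dots\le\kappa_N$. Set
\begin{equation}
\tH_\mu(Q,T)=\sum_{\lambda,r,r'}(\kappa_1\tau_1+\dots+\kappa_N\tau_N)\,s_\lambda .
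\end{equation}
Properties (i)--(iii) hold by construction. Complementation of squarefree
monomials reverses both lists, so (iv) follows from \eqref{eq:dual}. \qed

For example,
\begin{equation}
\begin{split}
\tH_{22}(Q,T)={}&s_4+(q_{11}+t_{11}+q_{21}t_{12})s_{31}
+(q_{11}q_{21}+t_{11}t_{12})s_{22}\\
&+(q_{11}t_{11}+q_{11}q_{21}t_{12}+q_{21}t_{11}t_{12})s_{211}
+q_{11}q_{21}t_{11}t_{12}\,s_{1111}.
\end{split}
\end{equation}
By (ii), setting all $q_{ij}=1$ gives the product over the columns of $\mu$ of
the $K(t_{1j},t_{2j},\dots)$. Similarly, setting all $t_{ij}=1$ gives a product
over the rows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$(\q,\t)$-Kostka determinants}

\subsection{Families with two sequences of parameters}

\begin{definition}\label{def:fam}
A \emph{$(\q,\t)$-family} is a family of symmetric functions $\tH_\mu(\q,\t)$,
homogeneous of degree $|\mu|$, with polynomial coefficients, such that:
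\begin{enumerate}
\item[(F1)] $\tH_\mu$ involves only the $q_i$ with $i<\mu_1$ and the $t_i$ with
$i<\ell(\mu)$;
\item[(F2)] it reduces to $\tH_\mu(q,\t)$ for $q_i=q^i$, and to
$\tH_{\mu'}(t,\q)$ for $t_i=t^i$;
\item[(F3)] $\tH_{(a|b)}=K(q_1,\dots,q_a,t_b,\dots,t_1)$.
\end{enumerate}
Its matrix of Schur coefficients in degree $n$ is denoted by $\KK_n$.
\end{definition}

Condition (F3) says that the hooks are the commutative images of the
multiparameter Bergeron-Zabrocki functions $\tH_{(a+1,1^b)}$ of \cite{LNT}.
Positivity is not assumed. Setting $q_{ij}=q_j$ and $t_{ij}=t_i$ in
Theorem~\ref{th:two} gives a Schur positive $(\q,\t)$-family. The conditions
determine $\tH_\mu$ for hooks and for shapes with at most two rows or two
columns, hence for all $\mu$ of size $n\le5$.

\begin{theorem}\label{th:det}
The following holds for every $(\q,\t)$-family.
\begin{enumerate}
\item[(i)] Let $a,b\ge1$ and $a+b\ge n-3$. If $q_i=q^i$ for $i\le a$ and
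$t_i=t^i$ for $i\le b$, then
\begin{equation}\label{eq:split}
\det\KK_n=\pm\prod_{i,j\ge1}(q_i-t_j)^{e(i+j)} .
\end{equation}
In particular, \eqref{eq:split} holds for generic parameters if $n\le5$.
\item[(ii)] For every $n\ge6$, $\det\KK_n$ is not a product of linear factors.
Equation \eqref{eq:split} fails already for $a=1$ and $b=n-5$.
\end{enumerate}
\end{theorem}

For example,
\begin{equation}
\det\KK_5=\pm(q_1-t_1)^4(q_1-t_2)^2(q_2-t_1)^2\prod_{4\le i+j\le5}(q_i-t_j).
\end{equation}
For $n\ge4$, the choice $a=b=\lfloor n/2\rfloor-1$ in the family of
Theorem~\ref{th:two} leaves $n+2$ or $n+3$ free parameters. It keeps Schur
positivity, both symmetries, and the factorization \eqref{eq:split}.

\subsection{Proof of the factorization}

The determinant of the three vectors $(1,y+z,yz)$, for
$(y,z)=(q_i,q_{i+1})$, $(q_i,t_j)$ and $(t_{j+1},t_j)$, is
\begin{equation}\label{eq:three}
\pm(q_i-t_j)(q_{i+1}-t_j)(q_i-t_{j+1}).
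\end{equation}
This settles $n=3$, and $n\le2$ is clear. By specialization, it remains to treat
$n=4$ with $a=b=1$, and $n\ge5$ with $a+b=n-3$.

Let $M$ be the matrix whose row $\mu$ expands $\tH_\mu(\q,\t)$ on the ordinary
$\tH_\nu(q,t)$. If $\mu_1\le a+1$ and $\ell(\mu)\le b+1$, this row is a unit
vector, by (F1) and (F2). The other partitions fall into three classes:
\[
{\mathcal T}:\ \mu_1\le a,\ \ell(\mu)\ge b+2;\qquad
{\mathcal W}:\ \ell(\mu)\le b,\ \mu_1\ge a+2;
\]
and the class ${\mathcal C}$ of the remaining ones, which all contain $(a|b)$.

For $\mu\in{\mathcal T}$, we have $\tH_\mu=\tH_\mu(q,\t)$. By
Lemma~\ref{lem:ideal}, its row vanishes in the columns of ${\mathcal W}$. By
\eqref{eq:exp}, the block of ${\mathcal T}$ is triangular. Its diagonal entries
are products of factors $q_i-t_j$, divided by polynomials in $q,t$. The same
holds with ${\mathcal T}$ and ${\mathcal W}$ exchanged.

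Let $U$ be the span of the $\tH_\nu(q,t)$, $\nu\in{\mathcal C}$. We show that the
$\tH_\mu$, $\mu\in{\mathcal C}$, lie in $U$, and that their determinant has the
same form. Put $L=(q,\dots,q^a)$ and $R=(t^b,\dots,t)$. If $n=4$, the class
${\mathcal C}$ consists of the two hooks $K(L,q_2,R)$ and $K(L,t_2,R)$. As $K$ is
affine in the middle variable, they lie in $U$, with determinant
$(q_2-t_2)/(q^2-t^2)$.

If $n=a+b+3$, the class ${\mathcal C}$ consists of the hooks $(a+2|b)$,
$(a+1|b+1)$, $(a|b+2)$, and of the shapes $(a+1,2,1^b)$ and $(a+2,2,1^{b-1})$.
Put $\Phi(y,z)=K(L,y,z,R)$. The three hooks are
\begin{equation}\label{eq:hooks}
\Phi(q_{a+1},q_{a+2}),\qquad\Phi(q_{a+1},t_{b+1}),\qquad\Phi(t_{b+2},t_{b+1}).
\end{equation}
Their geometric specializations show that $\Phi(y,z)\in U$ if $y=q^{a+1}$ or
$z=t^{b+1}$. Modulo $U$, the function $\Phi$ is thus a multiple of
$(y-q^{a+1})(z-t^{b+1})$. By \eqref{eq:cut}, $\Phi(1,1)=h_1K(L,1,R)$, and
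$K(L,1,R)$ is a combination of $\tH_{(a+1|b)}(q,t)$ and $\tH_{(a|b+1)}(q,t)$. So
$\Phi(1,1)\in U$ by (M3), and $\Phi(y,z)\in U$ for all $y,z$.

By Lemma~\ref{lem:hook}(ii) and its transpose, the two other functions are
\begin{equation}\label{eq:almost}
\Phi(qt,t_{b+1})+(t_{b+1}-q_1)\Gamma,\qquad
\Phi(q_{a+1},qt)+(q_{a+1}-t_1)\Gamma',
\end{equation}
where $\Gamma$ and $\Gamma'$ depend only on $q,t$. Specialize to geometric
parameters. We see that $\Gamma$, $\Gamma'$ and the three ordinary hooks form a
basis of $U$. By (M2), $\Gamma$ and $\Gamma'$ have no component on hook Schur
functions.

The first terms in \eqref{eq:almost} are combinations of \eqref{eq:hooks}, and
can be removed by row operations. Modulo $\Gamma$ and $\Gamma'$, an element of
$U$ is determined by its hook components, and those of $\Phi(y,z)$ are fixed
linear functions of $(1,y+z,yz)$. Up to a function of $q,t$, the determinant of
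the block ${\mathcal C}$ is therefore $(t_{b+1}-q_1)(q_{a+1}-t_1)$ times
\eqref{eq:three}, with $i=a+1$ and $j=b+1$.

The matrix $M$ is block triangular, so we have proved that
\[
\det\KK_n=c(q,t)\prod_{i>a\ {\rm or}\ j>b}(q_i-t_j)^{m_{ij}}
\]
for some exponents $m_{ij}$. By Corollary~\ref{cor:det}, Equation
\eqref{eq:split} holds when all $q_i$ are geometric. This gives $m_{ij}=e(i+j)$
for $j>b$. By symmetry, the same is true for $i>a$, and the fully geometric case
determines $c(q,t)$. \qed

\subsection{The obstruction}

Suppose that $\det\KK_n$ is a product of polynomials of degree one. Under
$q_i=q^i$, each of them must become proportional to some $q^i-t_j$, by
Corollary~\ref{cor:det}. Since the powers of $q$ are linearly independent, it is
itself proportional to $q_i-t_j$. So it is enough to find a linear relation
between the $\tH_\mu$ at a point where $q_i\ne t_j$ for all $i,j$.

Let $n=k+6$ with $k\ge0$, and take
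\begin{equation}
q_2=-1,\quad q_i=1\ \ (i\ne2),\qquad
t_{k+2}=\tfrac13,\quad t_i=0\ \ (i\ne k+2).
\end{equation}
Here $t_i=0^i$ for $i\le n-5$, so that this point also proves the last assertion
of the theorem. Write $H_i=h_{k+i}$. We claim that
\begin{align*}
A&:=\tH_{(3,3,1^k)}=h_2\,(h_2H_2-2h_1H_3+2H_4),\\
B&:=\tH_{(4,2,1^k)}=h_1\big((2h_3-h_1h_2)H_2+2h_2H_3-2h_1H_4\big),\\
C&:=\tH_{(3,2,2,1^{k-1})}=h_1\,(2H_5-h_3H_2)\qquad(k\ge1),\\
D&:=3\tH_{(3,1^{k+3})}=h_1\big((2h_3-h_1h_2)H_2-2h_1H_4+4H_5\big),\\
E&:=3\tH_{(2,2,1^{k+2})}=h_2\,(h_2H_2+2H_4),\\
F&:=3\tH_{(2,1^{k+4})}=h_1\,(h_3H_2+2H_5).
\end{align*}

By (F3), $D=3K(1,-1,0,\frac13,0^{k+1})$ and $F=3K(1,0,0,\frac13,0^{k+1})$. The
shape of $E$ has two columns and $q_1=1$, so that
$E=3K(0)K(0^{k+1},\frac13,0)$ by (F1) and (F2). These three values now follow
from \eqref{eq:cut}.

The first three shapes have $k+2$ rows. By (F1) and (F2), the functions are the
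$\tH_{\mu'}(0,\q)$, to which the rule of Section~\ref{sec:HL} applies. A descent
has weight $-1$ in a cell of leg $1$, and weight $1$ in the other cells. In
particular, the top row contributes an independent factor.

For $A$, we have $\mu'=(k+2,2,2)$. Lemma~\ref{lem:match} and the RSK
correspondence give $A=h_2\,(s_{k+4}-s_{k+3,1}+s_{k+2,2})$.

For $C$, we have $\mu'=(k+2,3,1)$, and only the first cell of the second row
matters. It is a descent unless the sorted second row followed by the bottom row
is nondecreasing. Hence $C=h_1(H_5-(h_3H_2-H_5))$.

For $B$, we have $\mu'=(k+2,2,1,1)$, and only the entry $\gamma$ of the third row
matters. Let $\alpha_1\le\alpha_2$ be the entries of the second row, and $\beta$
the smallest entry of the bottom row. The entry below $\gamma$ is $\alpha_2$ if
$\alpha_1\le\beta<\alpha_2$, and $\alpha_1$ otherwise. So $\gamma$ is not a
descent in two disjoint cases. Either $\gamma\le\alpha_1$, which gives $h_3H_2$.
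Or $\alpha_1<\gamma\le\alpha_2$ and $\alpha_1\le\beta<\alpha_2$, which describes
the semistandard tableaux of shape $(k+3,2)$. Hence
$B=h_1\big(2h_3H_2+2s_{k+3,2}-h_1h_2H_2\big)$.

The Jacobi-Trudi formula gives the stated values. Now
\begin{equation}
A+B=D+E-4h_1H_5,\qquad C+F=4h_1H_5 .
\end{equation}
For $k\ge1$, we obtain the relation
\begin{equation}
A+B+C+F=D+E .
\end{equation}
For $k=0$, the expression given for $C$ equals $A-E+F$, and the relation becomes
\begin{equation}
2\tH_{33}+\tH_{42}=3\tH_{3111}+6\tH_{2211}-6\tH_{21111}.
\end{equation}
This completes the proof of Theorem~\ref{th:det}. \qed

\begin{note}{\rm
These relations use only the hooks, the product formula for two columns at
$q_1=1$, and the Hall-Littlewood specialization of at most three shapes. A
family satisfying \eqref{eq:split} for generic parameters in some degree
$n\ge6$ must give up one of these.}
\end{note}

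%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BM} R. Bacher and L. Manivel, \emph{Hooks and powers of parts in
partitions}, S\'em. Lothar. Combin. {\bf 47} (2002), B47d.

\bibitem{BZ} N. Bergeron and M. Zabrocki, \emph{$q$ and $q,t$-analogs of
non-commutative symmetric functions}, Discrete Math. {\bf 298} (2005), 79--103.

\bibitem{Bes} C. Bessenrodt, \emph{On hooks of Young diagrams}, Ann. Comb.
{\bf 2} (1998), 103--110.

\bibitem{CM} E. Carlsson and A. Mellit, \emph{A proof of the shuffle
conjecture}, J. Amer. Math. Soc. {\bf 31} (2018), 661--697.

\bibitem{Foa} D. Foata, \emph{On the Netto inversion number of a sequence},
Proc. Amer. Math. Soc. {\bf 19} (1968), 236--240.

\bibitem{GW} A. Garbali and M. Wheeler, \emph{Modified Macdonald polynomials
and integrability}, Comm. Math. Phys. {\bf 374} (2020), 1809--1876.

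\bibitem{GH} I. Grojnowski and M. Haiman, \emph{Affine Hecke algebras and
positivity of LLT and Macdonald polynomials}, preprint, 2007.

\bibitem{HHL} J. Haglund, M. Haiman and N. Loehr, \emph{A combinatorial formula
for Macdonald polynomials}, J. Amer. Math. Soc. {\bf 18} (2005), 735--761.

\bibitem{HW} J. Haglund and A. T. Wilson, \emph{Macdonald polynomials and
chromatic quasisymmetric functions}, Electron. J. Combin. {\bf 27} (2020),
P3.37.

\bibitem{HLT} F. Hivert, A. Lascoux and J.-Y. Thibon, \emph{Noncommutative
symmetric functions and quasi-symmetric functions with two and more
parameters}, arXiv:math/0106191.

\bibitem{KLO} D. Kim, S. J. Lee and J. Oh, \emph{Toward Butler's conjecture},
arXiv:2212.09419.

\bibitem{LLT95} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Crystal graphs
and $q$-analogues of weight multiplicities for the root system $A_n$}, Lett.
Math. Phys. {\bf 35} (1995), 359--374.

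\bibitem{LLT97} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Flag varieties
and the Yang-Baxter equation}, Lett. Math. Phys. {\bf 40} (1997), 75--90.

\bibitem{LNT} A. Lascoux, J.-C. Novelli and J.-Y. Thibon, \emph{Noncommutative
symmetric functions with matrix parameters}, J. Algebraic Combin. {\bf 37}
(2013), 621--642.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{NY} A. Nakayashiki and Y. Yamada, \emph{Kostka polynomials and energy
functions in solvable lattice models}, Selecta Math. {\bf 3} (1997), 547--599.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon, \emph{Noncommutative chromatic
quasi-symmetric functions, Macdonald polynomials, and the Yang-Baxter
equation}, arXiv:2502.09072.

\bibitem{Ram} A. Ram, \emph{A Frobenius formula for the characters of the Hecke
algebras}, Invent. Math. {\bf 106} (1991), 461--488.

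\end{thebibliography}

\end{document}
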